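# Inverting the Fix-point Multiplier Distributions of Homogeneous Turbulent Cascade Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two averaging operations separate the multipliers of a turbulent dissipation record from the weights of an underlying cascade: small-scale resummation and restoration of homogeneity. For binary cascades with a factorised splitting function we derive the fix-point produced by both operations and prove that it can be inverted. Under an explicit moment condition, the joint distribution of one parent multiplier and its two daughters determines the weight distribution uniquely. Neither a parametrisation nor the position of the cascade grid is needed. Homogeneity also gives the multiplier distribution power-law end points, whose exponent $\kappa$ follows from the scaling exponents through $\tau(\kappa)+\tau(-\kappa)=1$. An exactly solvable cascade shows that, on the grid, the unconditional multiplier distribution does not determine the weights.

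## I. Introduction

Whoever tries to read the turbulent energy cascade from an anemometer record resembles a detective who enters the room only after it has been tidied twice. This Paper is about the traces that survive.

Multiplicative branching processes describe the intermittent energy dissipation field by random weights, which hand energy down from scale to scale. What can be measured are multipliers, the fractions of the energy of an interval found in its halves. Their distribution is close to a symmetric Beta distribution with parameter $\beta\approx3.2$, but successive multipliers are correlated [1,2]. Jouault, Greiner and Lipa [3,4] identified the two tidying operations:

**(a1)** the observed energies are resummed from the finest scale, so that multipliers differ from weights, and

**(a2)** the observation window is placed at random with respect to the cascade grid.

Their simulations showed that independent, positively skewed weights then produce scale-independent fix-point distributions with the observed correlations. Their analytical treatment covered only (a1), with an explicit solution for Beta weights. They closed with the inverse problem: which splitting function belongs to given data, once homogeneity has been restored?

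The available answers use other observables. Greiner, Eggers and Lipa [5] reconstruct the splitting function from $n$-point correlations of the finest-scale field on the grid. Eggers et al. [6] and Cleve et al. [7] restore homogeneity and obtain moments and cumulants of the weights from the distance dependence of two-point statistics, again of the finest-scale field. Ossiander and Waymire [8] estimate moments within a critical range of orders from an unbounded number of generations. For multipliers the outlook has been discouraging. Different weight distributions give practically identical histograms [3,9], and Ref. [7] concludes that multiplier and weight distributions are not directly related. To our knowledge it has remained open whether finitely many multipliers, subject to both (a1) and (a2), can determine the weights at all.

We show that three multipliers do. Under the moment condition (2) below, which covers the factorised Beta, binomial, log-normal and log-Poisson models of Ref. [3], we prove:

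**(b1)** the homogeneous fix-point consists of two independent cascades joined by a single random jump with an explicit Mellin transform;

**(b2)** its multiplier distribution has power-law end points, even if the weights take only two values; and

**(b3)** the joint distribution of a parent multiplier and its two daughters determines the weight distribution uniquely.

Statement (b3) is the main result. The reason behind it is that rare multiplier configurations pin a major grid boundary to the border between two observation cells, and thereby undo (a2).

Section II collects the required facts about cascades. Statements (b1) and (b2) are derived in Sect. III and (b3) in Sect. IV. Section V studies two exactly solvable cascades and Sect. VI the standard asymmetric models. Conclusions follow in Sect. VII.

## II. Facts about multiplicative cascade processes

### A. Admissible weight distributions

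An interval with energy $E$ passes $W_LE$ and $W_RE$ to its halves. As in Sects. IV and V of Ref. [3], the splitting function factorises, $p(W_L,W_R)=p(W_L)p(W_R)$. All weights are thus independent copies of one variable $W>0$ with $\langle W\rangle=1/2$. We write

$$
m(s)=\langle W^s\rangle,\qquad G(s)=m(s)\,m(-s),\qquad \tau(s)=\log_2\langle(2W)^s\rangle. \tag{1}
$$

A weight distribution is called *admissible* if there is a $\kappa>0$ with

$$
G(\kappa)=2,\qquad m(-\kappa-1)<\infty,\qquad m(\kappa+1)<\tfrac12 . \tag{2}
$$

This is assumed from now on. The first condition is the same as $\tau(\kappa)+\tau(-\kappa)=1$, and it excludes constant $W$. The function $\ln G$ is even and strictly convex. Hence $G$ increases strictly on $[0,\kappa+1]$, and $\kappa$ is unique.

A second exponent $\gamma$ is defined by

$$
m(-\gamma)=2,\qquad 0<\gamma<\min(\kappa,1). \tag{3}
$$

To see that it exists, note that $m$ is convex with $m(1)<m(0)=1$, so $m(-r)$ increases strictly for $r\ge0$. Jensen's inequality gives $m(-1)>2$. Convexity and (2) give $m(\kappa)<1$, and therefore $m(-\kappa)>2$.

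### B. Resummed energies

Start a cascade with unit energy and let the number $J$ of steps tend to infinity. By the theorem of Kahane and Peyrière [10], the total energy converges almost surely and in $L^p$ if $p>1$ and $m(p)<1/2$. We take $p=\kappa+1$. The limit $Y$ has mean one and solves the fix-point equation

$$
Y=W_LY_L+W_RY_R , \tag{4}
$$

with independent copies $Y_L,Y_R$ of $Y$. The field converges to a random measure $\mu$. The energy of a dyadic interval is the product of the weights leading to it and an independent copy of $Y$.

The probability of $Y=0$ equals its own square and is less than one, so $Y>0$. The measure has no atoms, because the sum of $\mu(\Delta)^p$ over the intervals $\Delta$ of generation $n$ has mean $(2m(p))^n\langle Y^p\rangle\to0$.

Negative moments are also finite [11]; we recall the argument. Put $f(x)=\langle e^{-xY}\rangle$ and $h(x)=\langle f(xW)\rangle$, so that $f=h^2$. Choose $\epsilon$ with $\epsilon\,m(-p)<1$, and $x_0$ with $h(x)\le\epsilon$ for $x\ge x_0$. Then

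$$
f(x)\le\epsilon\langle f(xW)\rangle+(x_0/x)^p\qquad(x>0).
$$

Iteration gives $f(x)\le Cx^{-p}$. The same bound then holds for $h$, so that $f=O(x^{-2p})$. Since $\Gamma(p)\langle Y^{-p}\rangle=\int_0^\infty x^{p-1}f(x)\,dx$, we arrive at

$$
\langle Y^s\rangle<\infty\qquad(|s|\le\kappa+1). \tag{5}
$$

It is convenient to introduce $X=WY$, with $W$ and $Y$ independent, and

$$
\varphi(s)=\langle X^s\rangle=m(s)\langle Y^s\rangle . \tag{6}
$$

The functions $m$, $G$ and $\varphi$ are analytic for $|\mathrm{Re}\,s|<\kappa+1$.

We will also use Harris' inequality [12]: if $A$ and $B$ are non-negative functions of countably many independent variables, $A$ increasing and $B$ decreasing, then $\langle AB\rangle\le\langle A\rangle\langle B\rangle$. The energy of any interval is an increasing function of the weights.

## III. The cascade as observed through a randomly placed window

### A. The homogeneous fix-point

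Divide an observation window into four cells of unit length with energies $E_1,\dots,E_4$. The parent multiplier and its two daughters are

$$
M=\frac{E_1+E_2}{E_1+E_2+E_3+E_4},\qquad
M_1=\frac{E_1}{E_1+E_2},\qquad
M_2=\frac{E_3}{E_3+E_4}. \tag{7}
$$

They carry the same information as the ratios $E_1:E_2:E_3:E_4$.

Place the window uniformly inside a cascade of length $4\cdot2^N$. We first let $J\to\infty$. The cumulative energy converges at all dyadic points to a continuous increasing function, and hence uniformly. Shifts by whole bins therefore give the same limit as continuous shifts.

The cascade consists of $2^N$ dyadic blocks of length four. The window contains one of the $2^N-1$ boundaries between blocks, at a uniformly distributed position. Exactly $2^{N-k}$ of these boundaries separate blocks whose last common ancestor lies $k$ generations above them. The weights down to that ancestor cancel in (7). Below it, each of the two blocks collects $k$ weights of its own.

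Put the origin at this boundary. As $N\to\infty$, the field seen by the window becomes, up to an irrelevant factor,

$$
\rho\,\mu_-+\mu_+,\qquad
\rho=\prod_{i=1}^{K}\frac{W_i}{W_i'},\qquad
P(K=k)=2^{-k}\quad(k\ge1). \tag{8}
$$

Here $\mu_-$ and $\mu_+$ are cascades of unit initial energy on $[-4,0]$ and $[0,4]$, and all ingredients are independent. At finite $N$ the only change is that $K$ is conditioned on $K\le N$. The error in total variation is thus at most $2^{-N}$. The shift scheme of Ref. [3] has the same limit, because the frequency of $K=k$ in any long run of consecutive boundaries tends to $2^{-k}$.

Let $I\in\{1,2,3,4\}$ label the cell containing the origin, and let $u\in(0,1)$ be the distance from the origin to the right end of that cell. Both are uniform and independent of everything else. If $a_i$ and $b_i$ denote the energies given to cell $i$ by $\mu_-$ and $\mu_+$, then

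$$
E_i=\rho\,a_i+b_i,\qquad a_i=0\ \ (i>I),\qquad b_i=0\ \ (i<I). \tag{9}
$$

Equations (7)–(9) define the *homogeneous fix-point distribution* of $(M,M_1,M_2)$. No scale index appears in them. The jump $\rho$ has the same distribution as $1/\rho$, and

$$
R(s)=\langle\rho^{-s}\rangle=\sum_{k\ge1}\Big(\frac{G(s)}2\Big)^k=\frac{G(s)}{2-G(s)},
\qquad|\mathrm{Re}\,s|<\kappa . \tag{10}
$$

This establishes (b1). The geometric distribution of ultrametric distances is known from Refs. [6,7]. In Ref. [7] the series (10) appears as the amplitude of a two-point correlator, and its divergence as a scaling transition.

One bound will be used repeatedly. Let $S$ be the total energy of $\mu_-+\mu_+$, and let $S_0$ be the smallest energy among the sixteen dyadic intervals of length $1/2$. Every cell contains such an interval, so $y_i=a_i+b_i$ lies in $[S_0,S]$. By (2), (5) and Harris' inequality,

$$
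Z=(1+S^{\kappa+1})(1+S_0^{-\kappa-1})\quad\text{has a finite mean.} \tag{11}
$$

A product of powers of quantities in $[S_0,S]$ is bounded by $Z$ whenever its positive exponents and its negative exponents each add up to at most $\kappa+1$ in modulus. Factors with a positive exponent need only the upper bound $S$. We write $Z_-$ for the same bound formed from $\mu_-$ alone.

### B. Power-law end points

Small values of $\rho$ are governed by renewal theory, as in the work of Kesten and Goldie [13]. The measure

$$
F(dz)=\tfrac12e^{\kappa z}P\big(\ln(W'/W)\in dz\big)
$$

has total mass $G(\kappa)/2=1$ and mean $v=G'(\kappa)/2>0$. By (8),

$$
U(dz)=e^{\kappa z}P(-\ln\rho\in dz)=\sum_{k\ge1}F^{*k}(dz) \tag{12}
$$

is its renewal measure.

Let $\Lambda$ be the closed additive group generated by the support of $F$. Either $\Lambda=\mathbb R$, and we let $\omega$ be Lebesgue measure, or $\Lambda=d\,\mathbb Z$, and we let $\omega$ give mass $d$ to each lattice point. The renewal theorem on the whole line [14] states that $\sup_zU([z,z+1])<\infty$ and that

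$$
\int g(z+x)\,U(dz)-\frac1v\int g(z+x)\,\omega(dz)\longrightarrow0\qquad(x\to-\infty) \tag{13}
$$

for directly Riemann integrable $g$. This includes all piecewise continuous $g$ that decay exponentially in both directions.

It follows that $P(\rho\le\epsilon)\le C\epsilon^\kappa$ for all $\epsilon>0$, where we may take $C\ge1$. As $\epsilon\to0$, the ratio $P(\rho\le\epsilon)/\epsilon^\kappa$ tends to $1/(\kappa v)$ if $\Lambda=\mathbb R$. In the lattice case it stays bounded away from zero.

Now condition on $\mu_\pm$, $I$ and $u$. Equation (9) gives $E_1/E_2\ge\min(\rho,1)\,y_1/y_2$, so the conditional probability of $E_1/E_2\le\epsilon$ is at most $CZ\epsilon^\kappa$. For $I\ne2$ it vanishes once $\epsilon$ is small enough. For $I=2$ and small $\epsilon$, the event reads $\rho\le\epsilon b_2/(a_1-\epsilon a_2)$. If $\Lambda=\mathbb R$, dominated convergence yields

$$
\lim_{\epsilon\to0}\frac{P(M_1\le\epsilon)}{\epsilon^{\kappa}}
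=\frac1{2\kappa G'(\kappa)}\int_0^1
\big\langle\mu_+[0,u]^{\kappa}\big\rangle\,
\big\langle\mu_-[u-2,u-1]^{-\kappa}\big\rangle\,du . \tag{14}
$$

In the lattice case the same argument, with Fatou's lemma for the lower bound, confines this ratio between two positive constants. The end point $M_1=1$ follows by reflection.

This proves (b2). The simulations of Ref. [4] showed that random shifts fill the gaps at the ends of the multiplier histogram. Equation (14) gives the law by which they are filled. In particular, $\kappa$ is determined by the multiplier distribution.

## IV. The inverse problem

### A. Statement

**Theorem.** *If two admissible weight distributions lead to the same homogeneous fix-point distribution of $(M,M_1,M_2)$, then they are equal.*

We will recover $\varphi$ from a mixed moment of the multipliers. Choose $q$ and $\delta$ with

$$
\gamma<q<\min(\kappa,1),\qquad 0<\delta<(q-\gamma)/2 .
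$$

For real $t$ with $|t|\le\delta$ and complex $s$, define

$$
D(s;t,q)=\big\langle E_1^{\,t}\,E_2^{\,q-s-t}\,E_3^{\,-q}\,E_4^{\,s}\big\rangle . \tag{15}
$$

The exponents add up to zero, so $D$ depends only on the distribution of $(M,M_1,M_2)$.

As $s$ increases, $D$ first diverges at $s=\kappa$. This is caused by a large jump anywhere inside the fourth cell. Behind this pole lies a second singularity at $s=\kappa+\gamma$. It is caused by a large jump just to the left of the border between the third and fourth cells, where the first three cells become aligned with the grid. We now derive both statements.

### B. Continuation beyond the first pole

Put $\sigma=\mathrm{Re}\,s$ and consider the strip $0<\sigma<\kappa+\gamma+\delta$. There the positive exponents in (15), taken as real parts, add up to at most $\max(q,\sigma)+\delta<\kappa+1$. The same is true of the negative ones in modulus, so the bound (11) applies. Moreover, $t$ and $q-\sigma$ stay in a compact subinterval of $(-\kappa,\kappa)$. We split (15) according to the position of the origin.

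*(i) The cases $I=1$, $I=2$, and $I=3$ with $u>1/2$.* For $I=1,2$, the ratio $E_I/y_I$ lies between $1$ and $\rho$. In the third case $E_3\ge b_3\ge S_0$. In all three cases the modulus of the integrand is at most

$$
Z\,(1+\rho^{t}+\rho^{q-\sigma}).
$$

By (10), and since $\rho$ is independent of $Z$, these contributions are analytic in the whole strip.

*(ii) The case $I=4$.* The integrand is $a_1^ta_2^{q-s-t}a_3^{-q}(a_4+b_4/\rho)^s$. Write

$$
(a_4+b_4/\rho)^s=(b_4/\rho)^s+s\int_0^{a_4}(x+b_4/\rho)^{s-1}dx .
$$

Treating $\sigma\le1$ and $\sigma>1$ separately, the last term is bounded in modulus by

$$
|s|\,(1+1/\sigma)\,S^\sigma\max(1,1/\rho)^{\max(\sigma-1,0)} .
$$

Since $\sigma-1<\kappa$, it gives a contribution that is analytic in the whole strip.

The first term gives $R(s)\,\langle a_1^ta_2^{q-s-t}a_3^{-q}b_4^s\rangle$ for $\sigma<\kappa$. The average is analytic in the strip, and $R=G/(2-G)$ continues meromorphically to it. Because $G$ increases strictly, the only real pole is $s=\kappa$.

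*(iii) The case $I=3$ with $u\le1/2$.* This contributes $T(s)/4$, where

$$
T(s)=\int_0^{1/2}du\,
\Big\langle\rho^{-s}\,a_1^t\,a_2^{q-s-t}\,(a_3+b_3/\rho)^{-q}\,b_4^{s}\Big\rangle . \tag{16}
$$

Here $a_1,a_2,a_3$ are the $\mu_-$-energies of $[u-3,u-2]$, $[u-2,u-1]$ and $[u-1,0]$, each of which contains a dyadic interval of length $1/2$. Furthermore $b_3=\mu_+[0,u]$ and $b_4=\mu_+[u,u+1]$.

For $2^{-n-1}<u\le2^{-n}$ with $n\ge1$, we have

$$
c\,m(-r)^n\le\langle b_4^\sigma b_3^{-r}\rangle\le C\,m(-r)^n , \tag{17}
$$

with positive constants that are uniform for $0\le r\le\gamma$ and $0\le\sigma\le\kappa+1$. For the upper bound use $b_4\le S$ and $b_3\ge\mu_+[0,2^{-n-1}]$. Harris' inequality then gives $\langle S^\sigma\rangle\, m(-r)^{n+3}\langle Y^{-r}\rangle$. For the lower bound use $b_4\ge\mu_+[1/2,1]$ and $b_3\le\mu_+[0,2^{-n}]$. These two dyadic intervals share two weights, and the average equals $m(\sigma-r)^2\varphi(\sigma)\,m(-r)^n\langle Y^{-r}\rangle$.

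Integration over $u$ turns (17) into a geometric series with ratio $m(-r)/2$. By (3),

$$
H(\sigma,r)=\int_0^{1/2}\langle b_4^\sigma b_3^{-r}\rangle\,du \tag{18}
$$

is finite for $r<\gamma$ and tends to infinity as $r\uparrow\gamma$, uniformly in $\sigma$.

If $0<\sigma<\kappa+\gamma$, we can choose $r\in[0,\gamma)$ with $\sigma-r<\kappa$. The inequality $(a_3+b_3/\rho)^{-q}\le a_3^{r-q}(\rho/b_3)^r$ then bounds the absolute integral in (16) by $\langle Z_-\rangle R(\sigma-r)H(\sigma,r)$. The bound is locally uniform in $s$, so $T$ is analytic for $0<\sigma<\kappa+\gamma$.

To summarise, (15) converges for $0<\sigma<\kappa$ and continues meromorphically to $0<\sigma<\kappa+\gamma$. The continuation, again denoted by $D$, is regular at all real points other than $\kappa$. The difference $D-T/4$ stays bounded as $s\uparrow\kappa+\gamma$.

### C. The second singularity

Put $s=\kappa+r$ with $\gamma/2\le r<\gamma$, and define

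$$
g_r(x)=\frac{e^{rx}}{(1+e^x)^q},\qquad\Psi_r(x)=\int g_r(z+x)\,U(dz).
$$

We have the identity

$$
\rho^{-r}(a_3+b_3/\rho)^{-q}=b_3^{-r}a_3^{r-q}\,g_r\big(\ln(b_3/a_3)-\ln\rho\big).
$$

By (12), the remaining factor $\rho^{-\kappa}$ converts the average over $\rho$ into an integral against $U$. Since $\mu_-$ and $\mu_+$ are independent,

$$
T(\kappa+r)=\int_0^{1/2}du\,\big\langle b_4^{\kappa+r}b_3^{-r}\,Q_r(u,b_3)\big\rangle , \tag{19}
$$

where

$$
Q_r(u,b)=\big\langle a_1^t\,a_2^{q-\kappa-r-t}\,a_3^{r-q}\,\Psi_r(\ln b-\ln a_3)\big\rangle
$$

is an average over $\mu_-$ alone.

Because $\gamma<q$, the functions $g_r$ decay exponentially in both directions, uniformly for $r\in[\gamma/2,\gamma]$. The measure $U$ is uniformly bounded on unit intervals. Hence the $\Psi_r$ are uniformly bounded, and $\Psi_r\to\Psi_\gamma$ uniformly as $r\uparrow\gamma$. By (13), $\Psi_\gamma(x)-\Psi(x)\to0$ as $x\to-\infty$, where

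$$
\Psi(x)=\frac1v\int g_\gamma(z+x)\,\omega(dz).
$$

The function $\Psi$ is positive, continuous and invariant under shifts by $\Lambda$. It is thus constant or periodic. In either case it is uniformly continuous and lies between two positive constants.

As $u\to0$, the energies $a_1,a_2,a_3$ converge to those of the dyadic cells $[-3,-2]$, $[-2,-1]$ and $[-1,0]$, because $\mu_-$ has no atoms. These limits are

$$
\bar a_1=W_aX_1,\qquad\bar a_2=W_bX_2,\qquad\bar a_3=W_bX_3 .
$$

Here $W_a$ and $W_b$ are the weights of $[-4,-2]$ and $[-2,0]$, the $X_i$ are copies of $X$, and all five variables are independent.

The integrand of $Q_r$ is bounded by a constant times $Z_-$. So $Q_r$ is uniformly bounded, and dominated convergence gives $Q_r(u,b)-Q(b)\to0$ as $(r,u,b)\to(\gamma,0,0)$, with

$$
Q(b)=\big\langle\bar a_1^{\,t}\,\bar a_2^{\,q-\kappa-\gamma-t}\,\bar a_3^{\,\gamma-q}\,\Psi(\ln b-\ln\bar a_3)\big\rangle .
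$$

Fix a point $w_0>0$ in the support of $W$. Then $\ln(W_b/w_0)\in\Lambda$ almost surely, so $W_b$ may be replaced by $w_0$ inside $\Psi$. The average now factorises:

$$
Q(b)=m(t)\,\varphi(t)\,m(-\kappa-t)\;\varphi(q-\kappa-\gamma-t)\;\Theta_q(b), \tag{20}
$$

$$
\Theta_q(b)=\big\langle X^{\gamma-q}\,\Psi(\ln b-\ln(w_0X))\big\rangle .
$$

The function $\Theta_q$ does not depend on $t$, and it lies between two positive constants.

It remains to show that small $u$ and small $b_3$ dominate (19). Divide (19) by $H(\kappa+r,r)$. The result is the mean of $Q_r(u,b_3)$ in a probability distribution with density proportional to $b_4^{\kappa+r}b_3^{-r}$. We denote means in this distribution by $\langle\cdot\rangle_r$; it does not depend on $t$.

For fixed $\epsilon>0$, the region $u>\epsilon$ contributes a bounded amount to $H$, by (17). The region $b_3>\epsilon$ contributes at most $\epsilon^{-r}\langle S^{\kappa+r}\rangle$, which is also bounded. Since $H\to\infty$, both regions have vanishing probability as $r\uparrow\gamma$. Therefore

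$$
T(\kappa+r)=H(\kappa+r,r)\,\big[\langle Q(b_3)\rangle_r+o(1)\big]\longrightarrow+\infty . \tag{21}
$$

In a ratio taken at two values of $t$, both $H$ and $\langle\Theta_q(b_3)\rangle_r$ cancel. Together with Sect. IV.B this gives

$$
\Xi(t,q)\equiv\lim_{s\uparrow\kappa+\gamma}\frac{D(s;t,q)}{D(s;0,q)}
=\frac{m(t)\,\varphi(t)\,m(-\kappa-t)}{m(-\kappa)}\cdot
\frac{\varphi(q-\kappa-\gamma-t)}{\varphi(q-\kappa-\gamma)} . \tag{22}
$$

### D. Reconstruction of the weights

The first factor in (22) does not depend on $q$. A mixed logarithmic derivative removes it, a device that goes back to Kotlarski's lemma on differences of independent variables [15]:

$$
(\ln\varphi)''(q-\kappa-\gamma)=-\frac{\partial^2}{\partial q\,\partial t}\ln\Xi(t,q)\Big|_{t=0},
\qquad\gamma<q<\min(\kappa,1). \tag{23}
$$

Now let two admissible weight distributions have the same fix-point distribution. By Sect. III.B they have the same $\kappa$.

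Suppose that their second exponents satisfy $\gamma<\gamma'$. Take $t=0$ and $\gamma'<q<\min(\kappa,1)$. The two functions $D$ agree for $0<\sigma<\kappa$, so their continuations agree for $0<\sigma<\kappa+\gamma$. The first diverges as $s\uparrow\kappa+\gamma$, by (21). The second is regular at that point, by Sect. IV.B. This contradiction shows that $\gamma=\gamma'$.

The two models therefore have the same $\Xi$, and by (23) the same $(\ln\varphi)''$ on an open interval. Since $\ln\varphi$ is real analytic on $(-\kappa-1,\kappa+1)$, the second derivatives agree on that whole interval. The normalisations $\varphi(0)=1$ and $\varphi(1)=1/2$ fix both integration constants.

Now $\varphi$ is the moment generating function of $\ln X$, so it determines the distribution of $X$. By (4), $Y$ is the sum of two independent copies $X_L,X_R$ of $X$. Equation (6) finally yields

$$
m(s)=\frac{\varphi(s)}{\langle(X_L+X_R)^s\rangle},\qquad|s|<\kappa+1, \tag{24}
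$$

which determines the distribution of $W$. The Theorem is proved.

## V. Turbulent Cascade Models (Study I): exact Beta multipliers

Two solvable models show what less data or a wider model class would leave undetermined. In Subsects. A and B the window is aligned with the grid, so that a multiplier is $X_L/(X_L+X_R)$.

If $m(2)<1/2$, Eq. (4) has only one solution with mean one and finite variance, since it contracts mean squared distances by the factor $2m(2)$. It therefore suffices to exhibit such a solution. Explicit solutions of (4) have a long history [16], and we claim no priority for the Beta–Gamma identities below.

We use two standard facts [17]. For independent Gamma variables $\xi,\xi'$ of shapes $a,b$, the sum $\xi+\xi'$ is independent of the $\mathrm{Beta}(a,b)$ variable $\xi/(\xi+\xi')$. Consequently, an independent product of a $\mathrm{Beta}(a,b)$ and a $\mathrm{Gamma}(a+b)$ variable is $\mathrm{Gamma}(a)$.

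### A. Beta weight distribution

For $W\sim\mathrm{Beta}(\beta,\beta)$, the solution quoted in Ref. [3] is $2\beta Y\sim\mathrm{Gamma}(2\beta)$. Then $2\beta X\sim\mathrm{Gamma}(\beta)$.

All multipliers inside an interval are independent $\mathrm{Beta}(\beta,\beta)$ variables, and they are jointly independent of its $Y$. This follows by induction on the number of generations. If it holds for both halves, then $X_L$ and $X_R$ are independent of all multipliers inside the halves. The new multiplier and the new $Y$ are independent functions of $X_L$ and $X_R$.

The parent–daughter correlations of this model, regarded as very small in Ref. [3], thus vanish exactly. Its normalised field has the same distribution as that of the energy-conserving Beta cascade with $W_R=1-W_L$. No multiplier statistics can separate these two, so the Theorem cannot be extended to arbitrary non-factorised splitting functions.

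### B. Reciprocal Beta weight distribution

For $\beta>2$ take

$$
W=\frac1{4B},\qquad B\sim\mathrm{Beta}\big(\beta+\tfrac12,\beta-\tfrac12\big),\qquad
m(s)=\frac{\Gamma(\beta+\frac12-s)\,\Gamma(2\beta)}{4^{s}\,\Gamma(\beta+\frac12)\,\Gamma(2\beta-s)} . \tag{25}
$$

Here $m(1)=m(\beta)=1/2$, so that $m(s)<1/2$ for $1<s<\beta$.

Try $X_L=c/\xi$ and $X_R=c/\xi'$, with independent $\mathrm{Gamma}(\beta)$ variables and $c=(\beta-1)/2$. The multiplier $M_1=\xi'/(\xi+\xi')$ is $\mathrm{Beta}(\beta,\beta)$. Hence $V=4M_1(1-M_1)$ is $\mathrm{Beta}(\beta,\frac12)$, and it is independent of $\xi+\xi'$. We find

$$
W(X_L+X_R)=\frac{c}{\eta V},\qquad\eta=B\,(\xi+\xi')\sim\mathrm{Gamma}\big(\beta+\tfrac12\big).
$$

Since $\eta V$ is $\mathrm{Gamma}(\beta)$, the ansatz reproduces itself. The sum $X_L+X_R$ has mean one and finite variance, so it is the fix-point.

The unconditional multiplier distribution is thus exactly $\mathrm{Beta}(\beta,\beta)$, as in Subsect. A, although the weights are different. On the grid, the unconditional distribution does not determine the weights.

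The conditional distribution tells the two models apart. The parent multiplier obeys $M/(1-M)=\xi''/(\eta V)$, with a further independent $\mathrm{Gamma}(\beta)$ variable $\xi''$. The ratio $\xi''/\eta$ has a density proportional to $x^{\beta-1}(1+x)^{-2\beta-1/2}$. Bayes' rule gives

$$
p(M_1|M)\ \propto\ \frac{[M_1(1-M_1)]^{2\beta-1}}{\big[1-M+4M\,M_1(1-M_1)\big]^{2\beta+1/2}} . \tag{26}
$$

For $M'>M$, the ratio $p(M_1|M')/p(M_1|M)$ decreases strictly with $V=1-4(M_1-\frac12)^2$. The distance $|M_1-\frac12|$ therefore increases stochastically with the parent multiplier. A large parent broadens the daughter distribution and a small parent narrows it, down to $\mathrm{Beta}(2\beta,2\beta)$ as $M\to0$. This is the trend measured in Ref. [1], obtained here in closed form.

### C. Restoration of homogeneity

Take $\beta=3.2$. For Beta weights $G(1)\approx1.23$ and $G(2)\approx2.55$, so $1<\kappa<2$. For the weights (25), $G(2)\approx1.90$. Convexity of $\ln G$ gives $G(2.2)\ge G(2)^{1.1}>2$, so $2<\kappa<2.2$. In both cases $\kappa+1<\beta$, which ensures admissibility.

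By (14), the two models acquire different end-point exponents once homogeneity is restored, and neither exponent equals $3.2$. In view of Subsect. A, the same applies to the energy-conserving Beta cascade. The invariance of its multiplier distribution under random shifts, reported in Ref. [3], can therefore only be approximate.

## VI. Turbulent Cascade Models (Study II): asymmetric weight distributions

If $W$ is not constant and $m$ is finite on the whole real axis, then $G(s)\to\infty$ and $\kappa$ exists. Admissibility then reduces to $\tau(\kappa+1)<\kappa$, which is automatic when $W<1$.

### A. Binomial weight distribution

Let $0<W_-<W_+<1$ occur with probabilities $p$ and $1-p$. The model is admissible, with

$$
\cosh\Big(\kappa\ln\frac{W_+}{W_-}\Big)=1+\frac1{2p(1-p)} . \tag{27}
$$

The parameters preferred in Ref. [3], $W_-=0.35$, $W_+=0.825$ and $p=13/19$, give $\kappa\approx2.18$ and $\tau(2)\approx0.257$.

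### B. Log-normal weight distribution

Here $\tau(s)=\tau(2)\,s(s-1)/2$, so that

$$
\kappa=\tau(2)^{-1/2}. \tag{28}
$$

The model is admissible precisely for $0<\tau(2)<1$, which includes all values relevant to turbulence. For $\tau(2)=0.257$ we obtain $\kappa\approx1.97$. Binomial and log-normal cascades of equal intermittency thus already differ in their end-point exponents. By the Theorem, no tuning of admissible parameters can make their joint multiplier distributions coincide.

### C. Log-Poisson weight distribution

For $\tau(s)=c_1[s(1-c_2)-1+c_2^{\,s}]$ we find

$$
\cosh(\kappa\ln c_2)=1+\frac1{2c_1}. \tag{29}
$$

The values $c_1=2$ and $c_2=2/3$ of Ref. [18] give $W\le2^{-1/3}$. The model is admissible, with $\kappa=\ln2/\ln(3/2)\approx1.71$.

## VII. Conclusions

Resummation and restoration of homogeneity deform the statistics of a cascade, but they do not erase the weight distribution. For admissible binary cascades with a factorised splitting function, the ratios of the energies in four adjacent cells, at a single inertial-range scale and at a random position, determine it completely. Equations (15) and (22)–(24) give the reconstruction. This settles the uniqueness part of the inverse problem posed in Refs. [3,4], with multipliers as the only observables.

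The result concerns the exact fix-point distribution. The reconstruction involves an analytic continuation, and we make no claim about its stability against sampling errors. At a finite number $N$ of larger scales the jump in (8) is truncated, which cuts off the asymptotic law (14). The Theorem is therefore compatible with the nearly identical histograms found for different models in Refs. [3,9].

Two questions remain open. One is whether a parent together with only one daughter, or even the unconditional distribution alone, determines the weights after homogeneity has been restored. The other is how long a record must be to resolve a given difference between two splitting functions.
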